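\documentclass[11pt]{amsart}
\usepackage{amssymb,bbm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\k{\mathbbm{k}}
\def\A{\mathcal{A}}
\def\W{\mathcal{W}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\d{\partial}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Cone{\operatorname{Cone}}
\def\hgt{\operatorname{ht}}

\begin{document}

\title{Prime localization for Weinstein domains in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazarev and Sylvan showed that in dimension at least $10$, any finite set of primes can be inverted in the wrapped Fukaya category by passing to a Weinstein subdomain, and they left the lower dimensions open. We show that this can still be done in dimensions $6$ and $8$, and that it cannot be done in dimension $4$.
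\end{abstract}

\maketitle

\section{Introduction}

The Floer-theoretic invariants of a Weinstein domain can depend strongly on their coefficients. This paper determines the dimensions in which one form of this dependence, the inversion of primes by subdomains, can occur.

In \cite{AS}, Abouzaid and Seidel modified the symplectic structure on any affine variety of real dimension at least $12$ so as to kill symplectic cohomology in finitely many prescribed characteristics, without affecting its vanishing in the others. Lazarev and Sylvan \cite{LS} gave a categorical form of this construction. Write $\W(X;R)$ for the category of twisted complexes over the wrapped Fukaya category of a Weinstein domain $X^{2n}$ with coefficients in $R$. For a finite set of primes $P$, let $\W(X;\Z)[1/P]$ be the quotient by the cones of $p\cdot\mathrm{id}_L$, for all $p\in P$ and all objects $L$. When $n\geq 5$, they found a Weinstein subdomain of $X$ whose category is $\W(X;\Z)[1/P]$. They also proved that if $M^n$ is closed, simply connected, and spin, then every subdomain of $T^*M$ has category either $0$ or $\W(T^*M;\Z)[1/P]$ for some $P$.

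The restriction $n\geq 5$ comes from embedding a Moore space in $S^{n-1}$. Whether these localizations are realized by subdomains when $n\leq 4$ is stated as an open question in \cite[Section~1.1]{LS}, and to our knowledge it has remained open. We answer it for each of $n=2,3,4$.

\begin{proposition}\label{prop:exist}
Let $X^{2n}$ be a Weinstein domain with $n\geq 3$, and let $P$ be a finite set of primes. There is a Weinstein subdomain $X_P\subset X$ for which the Viterbo functor $\W(X;\Z)\to\W(X_P;\Z)$ is the localization $\W(X;\Z)\to\W(X;\Z)[1/P]$.
\end{proposition}

\noindent
This is proven in Section~\ref{ssec:disks}, where we also deduce that the Abouzaid--Seidel theorem holds from real dimension $6$ onward. In dimension $4$ the answer is the opposite.

\begin{proposition}\label{prop:four}
Let $X$ be a Weinstein domain of dimension $4$.
\begin{enumerate}
\item If the Viterbo functor to a Weinstein subdomain of $X$ is an equivalence over $\Q$, then it is an equivalence over $\Z$. In particular, no subdomain realizes a nontrivial localization $\W(X;\Z)\to\W(X;\Z)[1/P]$.
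\item If $M$ is a closed orientable surface and $P\neq\varnothing$, then $\W(X;\Z)$ is not equivalent to $\W(T^*M;\Z)[1/P]$.
\end{enumerate}
\end{proposition}

Through Legendrian surgery, the first statement reduces to one about Legendrian links in $\R^3$. Let $\A_\Lambda$ be the Chekanov--Eliashberg DGA of $\Lambda$ over $\Z$ with every basepoint variable set to $t=-1$. This specialization corresponds to attaching $2$-handles along $\Lambda$.

\begin{proposition}\label{prop:free}
For every Legendrian link $\Lambda$ in $\R^3$, the homology of the specialized DGA $\A_\Lambda$ is torsion-free.
\end{proposition}

\noindent
The value of $t$ matters: for the standard unknot, $\d a=1+t$, and so $t=1$ gives $2$-torsion. Propositions~\ref{prop:four} and~\ref{prop:free} are proven in Section~\ref{ssec:four}.

Our argument in dimension $4$ draws on an idea of Lipshitz and Ng \cite{LN}. They found torsion in the \emph{linearized} contact homology of Legendrian knots, and accounted for it as follows. The rank of linearized homology jumps along a subvariety of the augmentation variety. An integer point off this subvariety can land on it after reduction mod $p$, and this forces $p$-torsion. For $n\geq 3$, our construction can be interpreted as a similar jump in a family of local systems, with a subcritical handle cutting the family down to the integer point. For $n=2$, we prove a converse: every mod $p$ representation of $\A_\Lambda$ lifts to characteristic $0$, so a module without deformations has no torsion (Section~\ref{ssec:reps}). We then realize each action truncation of $\A_\Lambda$ inside such a module, over the DGA of a larger link.

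\begin{remark}
Several other ingredients have precedents. Graphical Lagrangians with prescribed Floer homology come from \cite{AS}, the passage from disks to subdomains from \cite{LS}, and the simultaneous attachment of Weinstein and Lagrangian handles from \cite{EGL}. Lemma~\ref{lem:cells} is an integral, matrix-valued form of the ruling decomposition of Henry and Rutherford \cite{HR} (see also \cite{LR}), and its sign count extends a theorem of Leverson \cite{Lev}. The combination of a cell decomposition with Springer theory is modeled on Mellit's work on character varieties \cite{Mel}.
\end{remark}

We finish with a consequence for symplectic cohomology in dimension $4$ and a question that our methods leave open.

\section{Results}

\subsection{Wrapped Fukaya categories, Legendrian contact homology, and modules}
\label{ssec:background}

All gradings below are by $\Z/2$, brackets are graded commutators, and $\k$ denotes a field.

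Let $\Lambda$ be an oriented Legendrian link in $\R^3$, with one basepoint on each component. Its Chekanov--Eliashberg DGA $\widetilde\A_\Lambda$ \cite{Che,ENS} has an idempotent $e_c$ and an invertible generator $t_c$ for each component $c$, and a generator for each Reeb chord. Only composable words are nonzero. The differential counts immersed disks in the Lagrangian projection with convex corners, exactly one of them positive. We use the signs of \cite[Section~2.2]{NRSSZ}: at a crossing of even degree, the two quadrants on one side of the understrand contribute $-1$. Setting $t_c=-e_c$ gives $\A_\Lambda$, which is a Legendrian isotopy invariant up to stable tame isomorphisms fixing the idempotents. We write $\hgt(a)$ for the height of a chord and extend it additively to words. A disk with positive corner $a$ and word $w$ has area $\hgt(a)-\hgt(w)>0$.

As in \cite{LS}, a \emph{Weinstein subdomain} is a sublevel set of a Weinstein Morse function, after a Weinstein homotopy. We will use the following known results about a Weinstein domain $X^{2n}$.
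\begin{itemize}
\item[(W1)] The cocores of the $n$-handles generate $\W(X;R)$ \cite{CDGG,GPS}. Moreover, $SH^*(X;\k)=0$ if and only if $\W(X;\k)=0$ \cite{Gan,CDGG}.
\item[(W2)] For a Weinstein subdomain $X_0\subset X$, the Viterbo functor is the quotient by the cocores of the $n$-handles of $X\setminus X_0$ \cite{GPS}.
\item[(W3)] View an $n$-handle of $X$ as $T^*D^n$, with its cocore $C$ a fiber. A Lagrangian disk $L\subset T^*D^n$ whose Legendrian boundary avoids $\d D^n$ defines an object of $\W(X;\Z)$, isomorphic to $CF^*(D^n,L;\Z)\otimes C$ \cite[Section~2]{LS}.
\item[(W4)] If $X$ is obtained from a subcritical domain by attaching $n$-handles along $\Lambda$, then over $\k$ the wrapped Floer algebra of the cocores is $A_\infty$ quasi-isomorphic to the Chekanov--Eliashberg DGA of $\Lambda$, with cocores corresponding to idempotents \cite{BEE}, \cite[Theorem~2]{EL}. For $\Lambda\subset\R^3\subset\d B^4$, this DGA is $\A_\Lambda\otimes\k$; here $t=-1$ records the spin structure that extends over the handles (see \cite{EN}).
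\end{itemize}
(The hypothesis $c_1=0$ in \cite{EL} serves to define a $\Z$-grading, which we do not use.) The proof of Proposition~\ref{prop:free} is independent of (W1)--(W4).

A \emph{module} over a commutative ring $R$ will mean a left DG module $M=\bigoplus e_cM$ over $\A_\Lambda\otimes R$, with each $e_cM$ free over $R$. It is a \emph{representation} if its differential is zero. Given modules $M$ and $N$, let $\cH(M,N)$ be the following complex. An element of degree $i$ is a pair $(f,\alpha)$, where $f\colon M\to N$ has degree $i$ and commutes with the idempotents, and $\alpha\colon\A_\Lambda\to\Hom_R(M,N)$ is a derivation of degree $i+1$ that vanishes on the idempotents. The differential is
\[
(f,\alpha)\mapsto\bigl([d,f],\ b\mapsto [f,b]-[d,\alpha(b)]+(-1)^{|\alpha|}\alpha(\d b)\bigr).
\]
This is the usual small model for derived homomorphisms. A derivation is freely determined by its values on chords, so $\cH(M,N)$ has finite rank if $M$ and $N$ do. Over a field, filtering by height shows that $\cH(M,N)$ is acyclic whenever $N$ is.

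We record a standard form of homotopy transfer.

\begin{lemma}\label{lem:transfer}
Let $M$ be a module over a field. There is a representation $M_0$ on $H_*(M)$ and an even cycle $(f,\alpha)\in\cH(M,M_0)$ such that $f$ is a quasi-isomorphism. Furthermore, $H_*\cH(M,M_0)\cong H_*\cH(M,M)$.
\end{lemma}

\begin{proof}
Choose a quasi-isomorphism of complexes $f\colon M\to M_0=H_*(M)$ respecting idempotents, and let $M'$ be its cone. The endomorphisms of $M'$ preserving $M_0$ form a DGA, which surjects onto $\End(M[1])$ with acyclic kernel $\Hom(M',M_0)$. Hence the action on $M[1]$ lifts to this DGA, one chord at a time in order of height. The other two blocks of the lift give an action on $M_0$ and, up to sign, the derivation $\alpha$. For the last statement, apply $\cH(M,-)$ to $0\to M_0\to M'\to M[1]\to 0$.
\end{proof}

\subsection{Torsion disks in dimension at least six}
\label{ssec:disks}

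\subsubsection{Construction of the disks}

A Lagrangian disk $D$ in a Weinstein domain is \emph{regular} if, after a Weinstein homotopy, the domain is obtained from $T^*D$ by attaching handles away from $\d D$. Equivalently, $D$ is the cocore of a last $n$-handle \cite[Section~2]{EGL}.

\begin{proposition}\label{prop:disk}
For $n\geq3$ and $q\geq 1$, there is a regular Lagrangian disk $D_q\subset T^*D^n$, with boundary disjoint from $\d D^n$, such that $HF^*(D^n,D_q;\Z)\cong\Z/q$.
\end{proposition}

\begin{proof}
Let $N=S^1\times D^{n-1}$. Since $n\geq 3$, its boundary contains the embedded curve
\[
\theta\mapsto(q\theta,\theta)\in S^1\times S^1\subset S^1\times S^{n-2}.
\]
Let $T\subset\d N$ be a tubular neighborhood of this curve. Choose a $C^1$-small function $g$ on $\d N$, with $0$ as a regular value, such that $T=\{g\leq0\}$.

Regard $T^*N$ as a Weinstein domain in which the zero section $L_1$ has Legendrian boundary. Near $\d L_1$ the contact boundary is $J^1(\d N)$, and the cone over the $1$-jet of $g$ is the graph of $d(rg)$, where $r$ is the radial coordinate. Extend $rg$ to a Morse function $f$ on $N$, and let $L_2$ be the graph of $df$. The boundaries of $L_1$ and $L_2$ are disjoint, and the graphs of $s\,df$ give an isotopy from $L_1$ to $L_2$ through exact Lagrangians with Legendrian boundary. If the spin structures correspond under this isotopy, then the Floer complex is the Morse complex of $f$ (\cite{Floer}; compare \cite[Section~3]{AS}), and so
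\begin{equation}\label{eq:HF}
HF^*(L_1,L_2;\Z)\cong H^*(N,T;\Z)\cong\Z/q.
\end{equation}

Next we turn both Lagrangians into disks. Attaching a smooth handle to a manifold attaches a Weinstein handle of the same index to its cotangent bundle. Pick distinct points $v_1,v_2\in S^{n-2}$, and let $\gamma_i\subset\d L_i\cong\d N$ be the circle $S^1\times\{v_i\}$ with the product framing. Attach thin Weinstein $2$-handles $h_i$ along $\gamma_i$, and call the result $W$. The handle $h_i$ extends $L_i$ to a disk $\overline L_i$, and
\begin{equation}\label{eq:standard}
(T^*N\cup h_i,\overline L_i)\simeq(T^*D^n,D^n),\qquad i=1,2.
\end{equation}

We claim that $h_2$ can be cancelled away from $\overline L_1$. First, sliding $\gamma_2$ back to $\d L_1$ along the jets of $sg$ shows that $W\simeq T^*(S^2\times D^{n-2})$. Thus $W$ becomes the standard ball when a suitable Weinstein $3$-handle $h_3$ is attached. Second, in the sphere $\d(T^*N\cup h_1)$, a contact isotopy shrinks $\gamma_2$ into a small Darboux ball disjoint from $\d\overline L_1$. After a generic perturbation, the trace of $\gamma_2$ misses $\d\overline L_1$, since
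\begin{equation}\label{eq:dimension}
2+(n-1)<2n-1.
\end{equation}
So $W$ is the boundary connected sum, formed away from $\d\overline L_1$, of $T^*\overline L_1$ with a ball to which $h_2$ is attached. The second summand is another copy of $W$. Attach $h_3$ to that summand. By \eqref{eq:dimension} again, we may assume that its attaching sphere misses $\d\overline L_2$. We obtain
\[
(W\cup h_3,\overline L_1)\simeq(T^*D^n,D^n),
\]
and we let $D_q$ be the image of $\overline L_2$.

The disk $D_q$ is regular by \eqref{eq:standard}, because $h_1$ and $h_3$ are attached away from its boundary. Outside $T^*N$, the disks $\overline L_i$ are disjoint and the Liouville form vanishes on them. By the maximum principle of \cite[Lemma~7.2]{ASV}, all Floer strips therefore lie in $T^*N$. Finally, the two disks are obtained from $N$ by attaching handles along isotopic framed circles, so they induce the same spin structure on $N$. Thus \eqref{eq:HF} computes their Floer cohomology.
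\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
From here we follow \cite{LS}. Let $q$ be the product of the primes in $P$, and place a copy of $D_q$ in each $n$-handle of $X$. The domain $X$ is obtained from its subcritical part and copies of $T^*D^n$ by gluing along neighborhoods of the spheres $\d D^n$, and this gluing is a Weinstein cobordism (see \cite{Eli}). In each $T^*D^n$, the disk $D_q$ is the cocore of a last handle. Since $\d D_q$ avoids $\d D^n$, that handle can be attached after the gluing. Removing these handles gives a Weinstein subdomain $X_P$.

By (W2) and (W3), $\W(X_P;\Z)$ is the quotient of $\W(X;\Z)$ by the objects
\[
\Cone(q\cdot\mathrm{id}_C)\cong\bigoplus_{p\in P}\Cone(p\cdot\mathrm{id}_C),
\]
where $C$ ranges over the original cocores. By (W1), these split-generate the same subcategory as all the cones of $p\cdot \mathrm{id}_L$ with $p\in P$.
\end{proof}

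Over $\k$, the category of $X_P$ is zero if $\operatorname{char}\k\in P$ and is $\W(X;\k)$ otherwise. Now reattach the removed handles along a loose link in the same formal class \cite{Mur}. The result is almost symplectomorphic to $X$. The cocore of a handle attached along a loose link is a zero object \cite{BEE,GPS}, so by (W2) the result has the same category as $X_P$. With (W1), this gives the theorem of Abouzaid and Seidel for all Weinstein domains of dimension at least $6$.

\subsubsection{Geometric interpretation}

Before the handles are attached, $L_2$ carries a family of rank $1$ local systems, with holonomy $\tau\in\k^\times$. The Floer complex of $L_1$ and $(L_2,\tau)$ is equivalent to
\[
\k\xrightarrow{\ 1+\tau+\cdots+\tau^{q-1}\ }\k.
\]
The integer point $\tau=1$ meets the jump locus of this family precisely at the primes dividing $q$. This resembles the mechanism of \cite{LN}. The handle $h_2$ removes all the other members of the family, and for $n\geq3$ it is subcritical and can be cancelled. The rest of the paper shows that in dimension $4$, a jump cannot be separated from its family in this way.

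\subsection{Lifting representations to characteristic zero}
\label{ssec:reps}

Fix a prime $p$. Let $\F=\overline{\F}_p$, and let $\cO_0$ be its ring of Witt vectors.

\begin{proposition}\label{prop:lift}
Let $\Lambda$ be a Legendrian link in $\R^3$.
\begin{enumerate}
\item Every finite-dimensional representation of $\A_\Lambda$ over $\F$ is the reduction of a representation over a discrete valuation ring $\cO$ that is a finite extension of $\cO_0$.
\item If $\A_\Lambda$ has a nonzero finite-dimensional representation in characteristic $0$, then it has one over $\F$.
\end{enumerate}
\end{proposition}

Fix graded free abelian groups $V_c$ of finite rank, with ordered homogeneous bases. Let $\widetilde Z$ be the affine scheme over $\Z$ of representations $\rho$ of $\widetilde\A_\Lambda$ on $\bigoplus V_c$. Let $G$ be the product of the groups of even automorphisms of the $V_c$, with upper triangular subgroup $B$ and upper unitriangular subgroup $U$. The \emph{monodromy}
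\[
\mu\colon\widetilde Z\to G,\qquad \mu(\rho)=(-\rho(t_c))_c,
\]
is equivariant for conjugation, and $Z=\mu^{-1}(1)$ is the scheme of representations of $\A_\Lambda$. Stable tame isomorphisms change $Z$ only by affine space factors. So we may assume that $\Lambda$ is the resolution \cite{Ng} of a front in plat position, with the basepoints at right cusps. We call these cusps \emph{marked}.

We first treat $\mu^{-1}(U)$, which can be decomposed using rulings, and then pass to $Z$.

\subsubsection{Unipotent monodromy}

Call a scheme \emph{cellular} if, by repeatedly passing to a closed subscheme and its complement, it can be cut into finitely many \emph{cells} $\mathbb G_m^a\times\mathbb A^b$ over $\Z$.

\begin{lemma}\label{lem:cells}
The product of $\mu^{-1}(U)$ with some affine space is cellular.
\end{lemma}

\begin{proof}
\emph{Step 1: the equations.}
On a vertical line through the plat, number the strands from the top. For $i<j$, let $D_{ij}$ be the signed sum of the words of the half-disks to the left of the line that end on it between strands $i$ and $j$. Just after the left cusps, $D_{2i-1,2i}=1$ and all other entries vanish. We place the orientation signs in the bottom and right quadrants. A crossing $a$ of strands $j$ and $j+1$ has $\d a=D_{j,j+1}$. To its right we have $D'_{j,j+1}=0$ and, for $i<j$ and $l>j+1$,
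\begin{align*}
D'_{ij}&=D_{ij}a+D_{i,j+1}, & D'_{i,j+1}&=D_{ij},\\
D'_{jl}&=D_{j+1,l}, & D'_{j+1,l}&=D_{jl}-(-1)^{|a|}aD_{j+1,l}.
\end{align*}
The $i$th right cusp has differential $t^{\pm1}+D_{2i-1,2i}$ if it is marked and $1+D_{2i-1,2i}$ if not. The cusp generators occur in no differential. They contribute an affine factor, which we ignore.

Place a copy of the appropriate $V_c$ on each strand, and let $\sigma=\pm1$ be the parity operator of $V_c$. Grade the direct sum over the strands by reversing parity on the strands oriented leftward. Then $d=\sigma\rho(D)$ is odd and strictly block upper triangular. The formulas above say that at each crossing we must have $d_{j,j+1}=0$, and that then
\[
d'=\Pi^{-1}d\,\Pi,\qquad \Pi=\begin{pmatrix}\rho(a)&1\\1&0\end{pmatrix}\text{ in positions }j,j+1.
\]
Initially $d_{2i-1,2i}=\sigma$. On $\mu^{-1}(U)$, the final block $d_{2i-1,2i}$ equals $-\sigma$ at an unmarked cusp, and equals $\sigma$ times a unitriangular matrix at a marked one.

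Let $Y$ be the larger scheme where the unmarked blocks may also be multiplied by unitriangular matrices. On $Y$ we can make an independent even unitriangular change of basis along each arc of the front between right cusps. On each component of $\Lambda$, the arcs and the unmarked cusps form a chain. Holding the first arc fixed, there is a unique way to return all unmarked blocks to $-\sigma$. Thus $Y$ is the product of $\mu^{-1}(U)$ with an affine space, and we show that $Y$ is cellular.

\emph{Step 2: threads.}
Replace each strand by parallel \emph{threads}, one for each basis vector. A crossing becomes a sequence of crossings of adjacent threads, and $\Pi$ factors into the corresponding matrices $\left(\begin{smallmatrix}z&1\\1&0\end{smallmatrix}\right)$, with $z$ running over the entries of $\rho(a)$. Here $z$ is arbitrary if the two threads have the same parity, and is $0$ otherwise.

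The block equation is equivalent to the vanishing, at each thread crossing, of the entry of $d$ between the two threads. Indeed, if the block vanishes, then $d$ vanishes on the whole square formed by the two strands. Conversely, the thread equations keep $d$ upper triangular, whereas the block reappears below the diagonal in $\Pi^{-1}d\,\Pi$. From now on, indices refer to threads.

\emph{Step 3: normal forms.}
A \emph{normal form} $d^\circ$, as in \cite{Bar}, consists of a partition of the threads into pairs of opposite parity, with $d^\circ v=\lambda u$ and $d^\circ u=0$ for each pair. Here the \emph{target} $u$ lies above the \emph{source} $v$, and $\lambda$ is a unit. The \emph{weight} of the pair is $\lambda$ if $v$ is even and $\lambda^{-1}$ if $v$ is odd.

We show by induction from the left that the solutions up to a given crossing form a cellular scheme, and that over each cell $d=gd^\circ g^{-1}$ with $g$ even and unitriangular. Consider a cell and the next crossing, of threads $u,v$ in positions $j,j+1$. Since $d_{j,j+1}=d^\circ_{j,j+1}$, the new equation has no solutions if $u$ and $v$ are paired, and holds identically otherwise. Assume the latter. In positions $j,j+1$, let
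\[
s=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
T_+(w)=\begin{pmatrix}1&w\\0&1\end{pmatrix},\qquad
T_-(w)=\begin{pmatrix}1&0\\w&1\end{pmatrix}.
\]
Put $w=g_{j,j+1}-z$. Then $T_+(-z)g=g'T_+(w)$ with $g'_{j,j+1}=0$, so $sg's$ is unitriangular. It therefore suffices to bring the conjugate of $d^\circ$ by $sT_+(w)$ into normal form. If $u$ and $v$ have opposite parity, then $w=0$ and the answer is $sd^\circ s$.

Otherwise $w$ is a new free coordinate. For at least one choice of sign, conjugating $d^\circ$ by $T_\pm$ has the same effect as conjugating it by an even unitriangular matrix with zero $(j,j+1)$ entry. If $u$ is a target and $v$ is a source, then $T_+$ commutes with $d^\circ$. In the reverse case, $T_-$ does. If both are sources or both are targets, then an elementary operation on $u,v$ has the same effect as an elementary operation in the same direction on their partners, and for one of the two directions this is upper triangular.

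If $T_+$ has this property, then the new normal form is $sd^\circ s$ for all $w$. If not, split the cell into $\{w=0\}$, where the normal form is $sd^\circ s$, and $\{w\neq0\}$. On the latter,
\[
sT_+(w)=\begin{pmatrix}-w^{-1}&1\\0&w\end{pmatrix}T_-(w^{-1}),
\]
so the normal form is the conjugate of $d^\circ$ by $\operatorname{diag}(-w^{-1},w)$. We call this a \emph{switch}. At a switch two pairs exchange a thread, and their weights are multiplied by $-w^{\pm1}$ and $w^{\mp1}$. At all other crossings, each pair keeps its threads and its weight.

\emph{Step 4: the right cusps.}
The diagonal blocks of $d$ vanish, and hence so do those of $d^\circ$. Each cusp block of $d$ is thus obtained from that of $d^\circ$ by unitriangular multiplication on both sides. So the final conditions defining $Y$ say that $d^\circ$ pairs the threads as the right cusps do, with weight $\sigma$ at marked cusps and $-\sigma$ at unmarked ones.

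Consider a cell with the correct final pairing. Form a graph with a vertex for each pair and an edge for each switch. Each vertex imposes an equation $\prod w^{\pm1}=\pm1$ in the adjacent edge variables, and each variable has opposite exponents at its two ends. In each connected component of the graph, all but one of the equations can be solved uniquely for the variables in a spanning tree. The remaining equation can be replaced by the product of all of them. Since $\sigma$ is constant on each closed loop of threads, and such a loop has equally many left and right cusps, the product reads
\begin{equation}\label{eq:sign}
(-1)^{\#\{\text{switches}\}}=(-1)^{\#\{\text{unmarked right cusps}\}}.
\end{equation}
Both counts are taken over the threads belonging to this component of the graph.

Equation \eqref{eq:sign} always holds. View a pairing as a bijection from even threads to odd threads. Each switch changes it by a transposition. On the other hand, the left and right pairings differ by a permutation with one cycle for each closed loop of threads. The length of that cycle is the number of right cusps on the loop, and exactly one of these is marked. So both sides of \eqref{eq:sign} are the sign of this permutation, and the solutions again form a cell.
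\end{proof}

\subsubsection{Trivial monodromy}

\begin{proof}[Proof of Proposition~\ref{prop:lift}]
Work over $\cO_0$, let $K$ be an algebraic closure of its fraction field, and fix a prime $\ell\neq p$. For a separated scheme $f\colon S\to\operatorname{Spec}\cO_0$ of finite type, the sheaves $R^if_!\Q_\ell$ give specialization maps
\[
H^i_c(S_\F,\Q_\ell)\to H^i_c(S_K,\Q_\ell).
\]
Call $S$ \emph{steady} if these are all isomorphisms. Cells are steady, and so cellular schemes are steady by the long exact sequence of a closed subscheme. Steadiness is unaffected by affine space factors. Hence $\mu^{-1}(U)$ is steady by Lemma~\ref{lem:cells}.

Let $\pi\colon\widetilde U=G\times^BU\to G$ be the Springer map, which is proper. The scheme $\widetilde Z\times_G\widetilde U$ maps to $G/B$. By equivariance of $\mu$, the preimage of each Schubert cell is the product of that cell with $\mu^{-1}(U)$. So $\widetilde Z\times_G\widetilde U$ is steady as well.

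Let $\nu$ be the relative dimension of $G/B$, and let $\delta$ be the constant sheaf on the identity section of $G$. The fiber $\pi^{-1}(1)=G/B$ is smooth and proper over $\cO_0$, of codimension $\nu$ in the smooth scheme $\widetilde U$. Its Gysin map, followed by restriction to $G/B$ and integration, gives maps
\[
\delta[-2\nu](-\nu)\to R\pi_*\Q_\ell\to\delta[-2\nu](-\nu).
\]
The composition is multiplication by the Euler number of the normal bundle $T^*(G/B)$, namely $(-1)^\nu\chi(G/B)\neq0$. So $\delta[-2\nu](-\nu)$ is a direct summand of $R\pi_*\Q_\ell$. (Over a field, this is a familiar piece of the Springer decomposition \cite{BM}.) Pull back by $\mu$ and apply proper base change. We find that the specialization map for $Z$ is, up to shift and twist, a direct summand of the one for $\widetilde Z\times_G\widetilde U$. Thus $Z$ is steady.

A nonempty variety has nonzero compactly supported cohomology, and so (2) follows. For (1), suppose that the generic fiber is not dense in $Z$. Then $Z$ has a nonempty irreducible open subscheme $S$ with $S_K=\varnothing$; let $b$ be its dimension. The map
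\[
H^{2b}_c(S_\F,\Q_\ell)\to H^{2b}_c(Z_\F,\Q_\ell)
\]
is nonzero, since its composition with restriction to the closure of $S_\F$ is an isomorphism. But its image specializes to zero, because $S_K$ is empty. This contradicts steadiness.

Every $\F$-point of $Z$ therefore lies in the closure of the generic fiber. That closure is flat and of finite type over the complete ring $\cO_0$, so each of its $\F$-points lifts to a finite extension (see \cite[Section~10.1.3]{Liu}).
\end{proof}

\subsubsection{Rigid modules}

We can now state the converse to the mechanism of \cite{LN}.

\begin{proposition}\label{prop:rigid}
Let $E$ be an $\A_\Lambda$-module of finite rank over $\Z$. If $\cH(E,E)\otimes\F$ has no odd homology, then $H_*(E)$ has no $p$-torsion.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:transfer} to $E\otimes\F$ to get a representation $M_0$ and an even cycle $(f,\alpha)$. By Proposition~\ref{prop:lift}, $M_0$ lifts to a representation $M$ over some $\cO$. The reduction of the finite free complex $\cH(E\otimes\cO,M)$ has no odd homology. By Nakayama's lemma the complex itself has none, and so the class of $(f,\alpha)$ lifts. This gives a chain map $E\otimes\cO\to M$ whose reduction is a quasi-isomorphism, and which is therefore a quasi-isomorphism. Since $M$ has zero differential, $H_*(E)\otimes\cO\cong M$ is free.
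\end{proof}

\subsection{Absence of torsion in dimension four}
\label{ssec:four}

Rescale $\Lambda$ so that all chord heights are nonintegers greater than $1$ and all disks in the differential have area greater than $1$. Put $m(a)=\lfloor\hgt(a)\rfloor$, and extend $m$ additively to words. Then $\d$ strictly decreases $m$. Fix a component $c$ and an integer $r\geq1$. Call a word in $\A_\Lambda e_c$ \emph{short} if $m(w)<r$, and let $F$ be the subcomplex spanned by the short words, including the empty word $e=e_c$. These subcomplexes exhaust $\A_\Lambda e_c$. To prove Proposition~\ref{prop:free}, it therefore suffices to show that $H_*(F)$ is torsion-free.

\subsubsection{The link $\Lambda^+$}

Begin with the Lagrangian $(r+1)$-copy of $\Lambda$ from \cite{NRSSZ}, with copies numbered $0,\ldots,r$ from the top. It is formed using a very small Morse function with one maximum and one minimum on each component. Its chords from copy $j$ to copy $i$ are $a^{ij}$, for each chord $a$ of $\Lambda$ and all $i,j$, together with an even chord $x^{ij}$ at each maximum and an odd chord $y^{ij}$ at each minimum for $i<j$. Assemble these into matrices $A$, $x$, $Y$, suppressing the component from the notation. By \cite[Proposition~4.14]{NRSSZ}, with basepoint variables set to $-1$,
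\begin{equation}\label{eq:copy}
\d A=\Phi(\d a)+[Y,A],\qquad \d x=[Y,x],\qquad \d Y=Y^2.
\end{equation}
Here $\d a$ is computed in $\widetilde\A_\Lambda$, and $\Phi$ replaces each chord by its matrix and $t$ by $-(1+x)$. The disks contributing to $\d A$ are the lifts of disks of $\Lambda$, which give $\Phi(\d a)$, and one thin triangle for each term of $[Y,A]$.

Define $\Lambda^+$ by translating copy $i$ downward by $i$. (Separating copies in this way is familiar from the duality theorems of \cite{Sab,EES}.) The only effect on the diagram is to change the crossings $a^{ij}$ with $i-j>m(a)$. Denote the resulting chords by $\hat a^{ji}$, and assemble them into matrices $\hat A$. Entries of $A$ and $\hat A$ that are not chords of $\Lambda^+$ are now set to $0$. Let $J\subset\A_{\Lambda^+}$ be the ideal generated by the entries of all $\hat A$ and $x$.

\begin{lemma}\label{lem:disks}
The ideal $J$ is preserved by $\d$. Modulo $J$, the differentials of $A$ and $Y$ are given by \eqref{eq:copy} with $x=0$. Modulo $J^2$,
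\begin{align*}
\d x&=[Y,x]+\sum_a(\pm A\hat A\pm\hat AA),\\
\d\hat A&=\pm Y\hat A\pm\hat AY+\sum\pm\Phi(u)\hat B\,\Phi(v).
\end{align*}
The last sum is over the disks of $\Lambda$, with positive corner $b$ say, and the ways to write their words as $vau$. The signs may depend on the individual monomials.
\end{lemma}

\begin{proof}
A crossing change reverses the Reeb signs at that crossing. Disks without hatted corners are unaffected, and are counted by \eqref{eq:copy}.

Consider a disk with positive corner at a hatted chord. It must also have a hatted negative corner, since otherwise it would be a disk for the original $(r+1)$-copy with no positive corner. This proves the first two statements. If it has exactly one hatted negative corner $\hat b$ and no $x$ corner, then in the original copy it is a disk contributing to $\d B$. Reading the terms of \eqref{eq:copy} cyclically from the new positive corner gives the formula for $\d\hat A$.

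Finally, consider a disk with positive corner at $x^{ij}$, a hatted corner, and no negative $x$ corner. It begins as the thin strip between copies $i$ and $j$. One side must turn before the strip closes up at the minimum, and it turns onto some copy $k$ of a transverse strand. The corners are convex, so the disk is the triangle cut off by that strand. Its other corners lie at $a^{ik}$ and $a^{jk}$, or at $a^{ki}$ and $a^{kj}$. Both are negative exactly when one of the two crossings has been changed and the other has not. These triangles give the terms $a^{ik}\hat a^{kj}$ and $\hat a^{ik}a^{kj}$.
\end{proof}

\subsubsection{A module containing $F$}

The cone of the identity of $\A_\Lambda e_c$ has generators $w$ and $w'$ for each word $w$, with
\[
dw=\d w,\quad dw'=w-(\d w)',\quad a\cdot w=aw,\quad a\cdot w'=(-1)^{|a|}(aw)'.
\]
The elements $w'$ and $dw'$, for $w$ not short, span a DG submodule. Let $E$ be the quotient. It has a basis consisting of $w$ and $w'$ for $w$ short, and any other word $w$ is equal in $E$ to $(\d w)'$.

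Give the basis element $w$ \emph{level} $m(w)$, and give $w'$ level $r$. Then $d$ does not raise level, and a chord $a$ raises level by at most $m(a)$. Write $d=d_0-Y$, where $d_0$ preserves level and $Y$ lowers it. Assign level $i$ to copy $i$, let $A$ act as $a$ does, and let $J$ act by zero. The identities $d^2=0$ and $[d,a]=\d a$ become
\[
d_0^2=0,\qquad [d_0,Y]=Y^2,\qquad[d_0,A]=\Phi(\d a)+[Y,A].
\]
By Lemma~\ref{lem:disks}, $(E,d_0)$ is a module over $\A_{\Lambda^+}$. Its level $r$ part is $F$, up to a shift. Proposition~\ref{prop:free} now follows from Proposition~\ref{prop:rigid}, applied to $\Lambda^+$, and the next lemma.

\begin{lemma}\label{lem:even}
Over any field, the complex $\cH(E,E)$ formed over $\A_{\Lambda^+}$ has no odd homology.
\end{lemma}

\begin{proof}
An element $(f,\alpha)$ is a collection of linear maps $E\to E$, each compatible with the appropriate components of $\Lambda$. We combine $f$ and $\alpha(Y)$ into a single map $\varphi$. The resulting \emph{slots}, with the largest amount $s$ by which each may raise level, are:
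\[
\begin{array}{c|cccc}
\text{slot}&\varphi&\alpha(A)&\alpha(x)&\alpha(\hat A)\\ \hline
s&0&m(a)&-1&-m(a)-1
\end{array}
\]
Since $\d J\subset J$, the first two kinds of slot form a subcomplex $\cH_+$. Let $\cH_-$ be the quotient. Since $J$ acts by zero, Lemma~\ref{lem:disks} determines the differentials of both $\cH_+$ and $\cH_-$. We show that neither has odd homology.

Write $\langle v_1,v_2\rangle$ for the matrix unit sending one basis element $v_1$ to another $v_2$, and set $\hgt(w')=\hgt(w)$. Filter $\cH_\pm$ by $\hgt(v_2)-\hgt(v_1)$, subtracting $\hgt(a)$ in the slot $\alpha(A)$ and adding $\hgt(a)$ in the slot $\alpha(\hat A)$. Every term involving a disk of $\Lambda$ strictly lowers this finite filtration, including the terms inside $d$ and inside the action on $E$. We may therefore pass to the associated graded complexes. There $dw'=w$ and $dw=0$, while $a$ sends $w\mapsto aw$ and $w'\mapsto\pm(aw)'$ if $aw$ is short, and kills both otherwise. Up to signs, the remaining differential consists of commutators with $d$ within each slot, and commutators with $a$ from $\varphi$ to $\alpha(A)$ and from $\alpha(\hat A)$ to $\alpha(x)$.

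Within a slot, each pair of short words $w,u$ contributes the allowed part of the square
\[
\langle w,u'\rangle\ \longrightarrow\ \langle w,u\rangle,\ \langle w',u'\rangle\ \longrightarrow\ \langle w',u\rangle.
\]
If $s\geq0$, then $\langle w',u'\rangle$ and $\langle w',u\rangle$ are always allowed. The homology is nonzero exactly when
\[
m(u)\leq m(w)+s<r,
\]
and is then generated by $\langle w,u\rangle\pm\langle w',u'\rangle$. If $s<0$, then $\langle w,u'\rangle$ and $\langle w',u'\rangle$ are never allowed. The homology is nonzero exactly when
\[
m(w)+s<m(u)\leq r+s,
\]
and is then generated by $\langle w',u\rangle$.

In $\cH_+$, the classes in the slot $\varphi$ are thus indexed by pairs $(w,u)$ of short words with the same left idempotent and $m(u)\leq m(w)$. Index the class in $\alpha(A)$ coming from $w,u$ by $(aw,u)$. As $a$ varies, we obtain exactly those pairs of the same kind whose first word is nonempty. The connecting map is
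\[
(w,u)\mapsto\pm(w,u)+\sum_b\pm(bw,bu),
\]
where terms that do not index a class are omitted. This is triangular with respect to word length. So it is surjective, and its kernel has rank one, corresponding to the only pair $(e,e)$ with empty first word. That class is even.

In $\cH_-$, the classes in $\alpha(x)$ are indexed by pairs $(w,u)$ of short words with the same left idempotent and $m(w)\leq m(u)$. Index the class in $\alpha(\hat A)$ coming from $w,u$ by $(w,au)$. We obtain exactly those pairs whose second word is nonempty. The connecting map sends $(w,au)$ to $\pm(w,au)$, plus $\pm(w_1,u)$ if $w=aw_1$. It is again triangular, so it is injective, with cokernel generated by $\alpha(x)=\langle e',e\rangle$. This is an odd value on an even chord. So $\alpha$ is an odd derivation, which is an even element of $\cH(E,E)$.
\end{proof}

The two surviving classes are those of $H^*(S^2)$. One can think of $E$ as a cocore that has been wrapped for time $r$ and then capped off to a Lagrangian sphere, although the proof does not use this.

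\subsubsection{Weinstein domains of dimension four}

\begin{proof}[Proof of Proposition~\ref{prop:four}]
We may assume that $X$ is connected. Take any Weinstein handle decomposition, and arrange that it has one $0$-handle and that the $2$-handles are attached last. We first eliminate the $1$-handles. For each of them, attach a new $2$-handle along a Legendrian knot that passes once over it, passes over no other, and is stabilized in the complement of the other attaching circles. The idempotent of a stabilized component is a boundary, so the new cocores are zero over any field by (W4). By (W2), the category $\W(X;\k)$ is unchanged. The new handles cancel the $1$-handles \cite[Chapter~12]{CE}. This leaves a link $\Lambda\subset\R^3$ such that, for every field $\k$, the DGA $\A_\Lambda\otimes\k$ is the endomorphism algebra of the original cocores.

Suppose that a cocore $C$, with idempotent $e_c$, is zero over $\Q$. Then $e_c$ is a torsion class in $H_*(\A_\Lambda)$, and so it is a boundary by Proposition~\ref{prop:free}. Hence $C$ is zero over every field. By the universal coefficient theorem, $HW^*(C,C;\Z)=0$. Apply this to the cocores lying outside a subdomain, and use (W2). This proves (1).

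For (2), suppose that there is such an equivalence. Floer cohomology with the zero section gives a nonzero module over $\W(X;\Q)\simeq\W(T^*M;\Q)$ with finite-dimensional cohomology. By (W1) and Lemma~\ref{lem:transfer}, $\A_\Lambda$ has a nonzero finite-dimensional representation over $\Q$. By Proposition~\ref{prop:lift}, it has one over $\overline\F_p$ for every $p$. The unit of $\A_\Lambda\otimes\F_p$ is then not a boundary. But $\W(X;\F_p)=0$ for $p\in P$, a contradiction.
\end{proof}

\subsection{Further comments}

Together with the classification in \cite{LS}, our results determine the wrapped Fukaya categories of Weinstein subdomains of $T^*M$ for every closed, simply connected, spin manifold $M^n$. For $n\geq3$, every localization $\W(T^*M;\Z)[1/P]$ occurs. For $M=S^2$, the category of a subdomain is either $0$ or $\W(T^*S^2;\Z)$.

The proof of Proposition~\ref{prop:four} and (W1) also give the following.

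\begin{proposition}
If $X$ is a Weinstein domain of dimension $4$ and $SH^*(X;\Q)=0$, then $SH^*(X;\k)=0$ for every field $\k$.
\end{proposition}

\noindent
This fails in higher dimensions: Seidel \cite{Sei} observed that the untwisted symplectic cohomology of $T^*\mathbb{CP}^2$ vanishes over $\Q$ but not over $\F_2$.

We have not proved the converse implication. Proposition~\ref{prop:free} shows that the unit of $H_*(\A_\Lambda)$ cannot be a nonzero torsion class, but does not prevent it from being divisible by $p$.

\begin{question}
Is there a Weinstein domain $X$ of dimension $4$ with $SH^*(X;\F_p)=0$ and $SH^*(X;\Q)\neq0$?
\end{question}

\noindent
By Proposition~\ref{prop:four}, such a domain could not be produced by inverting $p$ in a domain where $p$ is not already invertible. By Proposition~\ref{prop:lift}, its Chekanov--Eliashberg DGA would have no nonzero finite-dimensional representation over any field.

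\end{document}
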